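\documentclass{amsart}
\usepackage{amssymb,hyperref,enumitem}
\newtheorem{iThm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[thm]
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cstar}{$\mathrm{C}^*$}
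\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Quantifier elimination and model completeness in \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to elementary equivalence, $\bbC$ and $C_0(2^{\bbN}\setminus\{0\})$ are the only nonzero \cstar-algebras with quantifier elimination in the language without a unit. We also list all model complete commutative \cstar-algebras. The pseudoarc appears on the list, so the theory of continua has a model companion. No approximately divisible or stable \cstar-algebra is model complete, and neither is any infinite-dimensional simple \cstar-algebra with a computable presentation. This applies in particular to $\cO_2$ and to the Jiang--Su algebra.
\end{abstract}

\maketitle

\section*{Introduction}

How well the definable predicates of a structure can be understood depends on how many quantifiers are needed to write them down. In a theory with quantifier elimination none are needed. The next best situation is \emph{model completeness}, where one block of infima suffices or, equivalently, where every embedding between models is elementary.

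Both properties are sensitive to the language. We use the standard language $\cL$ of \cstar-algebras and its expansion $\cL_1$ by a symbol for the unit. Eagle, Farah, Kirchberg and Vignati \cite[Theorem 1]{EFKV} proved that the $\cL_1$-theories with quantifier elimination are those of $\bbC$, $\bbC^2$, $M_2$ and $C(2^{\bbN})$. For $\cL$ they showed that $\bbC$ and $C_0(2^{\bbN}\setminus\{0\})$ have quantifier elimination and that noncommutative algebras do not, and they conjectured that there are no other examples.

Much less was known about model completeness. Eagle, Goldbring and Vignati \cite{EGV} showed that the theory of continua has a model companion if and only if $C(\bbP)$ is model complete, where $\bbP$ is the pseudoarc. Whether this is so is recorded as open in \cite{EL}. Goldbring and Sinclair \cite{GS} deduced that $\cO_2$ is not model complete from a positive solution to Kirchberg's Embedding Problem, but that problem has since been answered negatively \cite{OAI}.

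We prove the conjecture of \cite{EFKV}. We then replace quantifier elimination by model completeness, for all commutative algebras and for large classes of noncommutative ones. Fix a point $p\in\bbP$.

\begin{iThm}\label{T.main1}
\begin{enumerate}
\item The theories of \cstar-algebras with quantifier elimination in $\cL$ are exactly those of $\bbC$ and $C_0(2^{\bbN}\setminus\{0\})$.
\item The model complete $\cL_1$-theories of commutative \cstar-algebras are exactly those of $C(2^{\bbN})$ and of $\bbC^a\oplus C(\bbP)^b$, for integers $a,b\geq0$.
\item The model complete $\cL$-theories of commutative \cstar-algebras are exactly those of $C_0(2^{\bbN}\setminus\{0\})$ and of $\bbC^a\oplus C(\bbP)^b\oplus C_0(\bbP\setminus\{p\})^c$, for integers $a,b\geq 0$ and $c\in\{0,1\}$.
\end{enumerate}
\end{iThm}

\begin{iThm}\label{T.main2}
In either language, each of the following conditions implies that the \cstar-algebra $A$ is not model complete.
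\begin{enumerate}[label=(\alph*)]
\item There is a $^*$-homomorphism from $A\otimes(M_2\oplus M_3)$ to an ultrapower of $A$ which is injective on $A\otimes 1$, and unital if the language is $\cL_1$.
\item $A$ is antiliminal and has the same universal theory as a \cstar-algebra with a computable presentation.
\end{enumerate}
In particular, no Kirchberg, UHF or stable algebra is model complete, and neither is the Jiang--Su algebra $\cZ$. A simple \cstar-algebra with a computable presentation is model complete if and only if it is a matrix algebra.
\end{iThm}

\begin{proof}
Theorem~\ref{T.main1} combines Theorems~\ref{T.QE} and~\ref{T.comm}. Theorem~\ref{T.main2} combines Theorems~\ref{T.mix} and~\ref{T.comp} with Corollaries~\ref{C.mix} and~\ref{C.comp}.
\end{proof}

Theorem~\ref{T.main2} falls short of a classification in the noncommutative case: we do not know whether every model complete \cstar-algebra is subhomogeneous.

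Section~\ref{S.prelim} collects the tests that we use and settles quantifier elimination. Sections~\ref{S.comm} and~\ref{S.noncomm} treat commutative and noncommutative algebras, respectively. Section~\ref{S.final} contains consequences for model companions and two questions.

Algebras whose theories we classify are nonzero, and exponents as in Theorem~\ref{T.main1} denote direct sums. An embedding is an injective $^*$-homomorphism; in $\cL_1$ all algebras and embeddings are unital. Ultrafilters may live on arbitrary index sets. Statements that do not mention a language hold in both.

\section{Quantifier elimination}\label{S.prelim}

We refer to \cite{BBHU} and \cite[\S1]{EFKV} for formulas, types and theories. An inclusion $B\subseteq C$ is \emph{existential} if for all tuples $\bar b$ in $B$ and $\bar c$ in $C$, all $\e>0$ and every finite set of $^*$-polynomials $P$ of the language, there is $\bar c'$ in $B$ such that each $\|P(\bar b,\bar c')\|$ is within $\e$ of $\|P(\bar b,\bar c)\|$. A finite direct sum of existential inclusions is clearly existential. The following facts are standard; see \cite[\S2.4]{FJP} and \cite[\S3]{EFKV}. The first equivalence in (1) is Robinson's test.

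\begin{fact}\label{F.MC}
\begin{enumerate}
\item $A$ is model complete if and only if every embedding between models of its theory is existential, if and only if every formula is, in these models, a uniform limit on unit balls of formulas $\inf_{\bar v}\theta(\bar x,\bar v)$ with $\theta$ quantifier-free.
\item Two algebras have the same universal theory if and only if each embeds into an ultrapower of the other. If both are also model complete, then they are elementarily equivalent.
\item (Keisler--Shelah) If $A\equiv B$ then $A^{\cU}\cong B^{\cU}$ for some $\cU$.
\end{enumerate}
\end{fact}

Let $A$ be commutative. In $\cL_1$ we write $X_A$ for its spectrum. In $\cL$ we write $X_A$ for the spectrum of the algebra obtained by adjoining a new unit; this compact space has a base point, and $A$ consists of the functions vanishing there. Embeddings $A\to B$ correspond to continuous surjections $X_B\to X_A$, preserving base points in the case of $\cL$. A $k$-tuple in $A$ is a map $f\colon X_A\to\bbC^k$, and we call $f(X_A)$ its \emph{range}. In $\cL$ every range contains $0$.

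\begin{lem}\label{L.range}
Let $f_j$ and $f$ be uniformly bounded $k$-tuples in commutative \cstar-algebras. Then $\|P(f_j)\|\to\|P(f)\|$ for every $^*$-polynomial $P$ of the language if and only if the ranges of $f_j$ converge to the range of $f$ in the Hausdorff metric.
\end{lem}

\begin{proof}
The norm $\|P(f)\|$ is the maximum of $|P|$ on the range $Z$ of $f$, which gives one direction. For the other, the Stone--Weierstrass theorem lets us replace $P$ by any continuous function (vanishing at $0$, in $\cL$). Use the distance to $Z$ and bump functions around the (nonzero) points of $Z$.
\end{proof}

In $\cL_1$, part (2) of the next lemma is due to K.~P.~Hart; see \cite[\S1]{EGV}.

\begin{lem}\label{L.univ}
\begin{enumerate}
\item All commutative $A$ such that $X_A$ has infinitely many components have the same universal theory.
\item All commutative $A$ such that $X_A$ is connected and has more than one point have the same universal theory.
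\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{L.range} the universal theory is determined by the closures of the sets of ranges of $k$-tuples, $k\geq1$. Below, the words in parentheses apply to $\cL$. In (1), $X_A$ has arbitrarily large clopen partitions. Hence every nonempty finite set (containing $0$) is a range, and the closure consists of all nonempty compact sets (containing $0$). In (2) every range is a continuum. Conversely, $X_A$ maps onto $[0,1]$ (with the base point going to $0$), and every continuum in $\bbC^k$ (containing $0$) is a limit of images of paths (starting at $0$).
\end{proof}

The use of the circle in the following proof is adapted from Hoehn's example of the failure of amalgamation for continua \cite[\S3]{EGV}.

\begin{thm}\label{T.QE}
A \cstar-algebra has quantifier elimination in $\cL$ if and only if it is elementarily equivalent to $\bbC$ or to $C_0(2^{\bbN}\setminus\{0\})$.
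\end{thm}

\begin{proof}
By \cite[Theorem 1]{EFKV} these two algebras have quantifier elimination, and any $A$ that has it is commutative. If $X_A$ has infinitely many components, then $A\equiv C_0(2^{\bbN}\setminus\{0\})$ by Lemma~\ref{L.univ} and Fact~\ref{F.MC}(2). So assume that there are finitely many components. They are then clopen.

Suppose that a component $Y$ has more than one point. Choose a positive contraction $h\in A$ with $h(Y)=[0,1]$, and put $f_j=\frac12(1-e^{2\pi i jh})\in A$. The elements $f_1$ and $f_4$ have the same range, hence the same quantifier-free type. The expression
\[
\psi(x)=\inf_{k=k^*,\ \|k\|\leq1}\|x-\tfrac12(1-e^{2\pi i k})\|
\]
is a uniform limit of formulas, so $\psi(f_4)=\psi(f_1)=0$. Thus there is a self-adjoint contraction $k$ such that $k-4h$ takes no value in $\frac12+\bbZ$. On the connected set $Y$ the function $k-4h$ then varies by less than $1$, so $k$ varies by more than $3$. This is impossible.

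Therefore $A=\bbC^a$. If $a\geq2$, then the unit and a minimal projection have the same quantifier-free type in $\cL$, but $\sup_{\|y\|\leq 1}\|xy-y\|$ distinguishes them.
\end{proof}

\section{Commutative \cstar-algebras}\label{S.comm}

Call a commutative algebra $A$ \emph{connected} if $X_A$ is connected. Since projections lift from ultraproducts, connectedness passes to ultraproducts, as well as to subalgebras. In this section $A$ is called \emph{existentially closed} if it is connected and all of its embeddings into connected algebras are existential. In $\cL_1$ this says that $X_A$ is a co-existentially closed continuum in the sense of Bankston \cite{Ban}.

\begin{prop}\label{P.ultra}
An ultraproduct $A=\prod_{\cU}A_n$ of existentially closed algebras is existentially closed.
\end{prop}

\begin{proof}
Write $X_n=X_{A_n}$ and $X=X_A$. A family of points $s_n\in X_n$ determines a point $\lim s_n\in X$, and such points are dense because they norm $C(X)$. For closed sets $F_n\subseteq X_n$ let $[F_n]\subseteq X$ be the closure of the set of points $\lim s_n$ with $s_n\in F_n$ for $\cU$-many $n$. This operation preserves finite unions. By Urysohn's lemma it also preserves disjointness. If $f=(f_n)$ is a $k$-tuple in $A$ and $U\subseteq\bbC^k$ is open, then density gives
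\begin{equation}\label{E.dense}
f^{-1}(U)\subseteq[f_n^{-1}(\overline U)].
\end{equation}

Let $A\subseteq B$ with $B$ connected, and let $\pi\colon Y=X_B\to X$ be the dual surjection. Fix a $k$-tuple $f=(f_n)$ in $A$, an $l$-tuple $g$ in $B$, and $\e>0$. Let $Z$ be the range of $(f\circ\pi,g)$ in $\bbC^k\times\bbC^l$, which carries the maximum of the two Euclidean metrics. By Lemma~\ref{L.range} it suffices to find $g'$ in $A$ such that the range of $(f,g')$ is within $3\e$ of $Z$.

In $\cL$ let $x_n$, $x$ and $y_0$ be the base points of $X_n$, $X$ and $Y$. In $\cL_1$ choose $x_n\in X_n$ arbitrarily, put $x=\lim x_n$, and choose $y_0\in\pi^{-1}(x)$. Cover $Z$ by finitely many open $\e$-balls $U_i\times V_i$ centred in $Z$, numbered so that $(f(x),g(y_0))\in U_1\times V_1$. Put
\[
F_{n,i}=f_n^{-1}(\overline U_i),\qquad W_n=\bigcup_i F_{n,i}\times\overline V_i\subseteq X_n\times\bbC^l.
\]
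We may assume that $x_n\in F_{n,1}$ for all $n$. Let $C_n$ be the component of $W_n$ containing $\{x_n\}\times\overline V_1$. In $\cL$ we have $0=g(y_0)\in V_1$, and we give $C_n$ the base point $(x_n,0)$.

\begin{claim}
For $\cU$-many $n$, the continuum $C_n$ projects onto $X_n$ and meets every $F_{n,i}\times\overline V_i$.
\end{claim}

\begin{proof}
Otherwise, after passing to a set in $\cU$, every $C_n$ is disjoint from a closed set $E_n\subseteq W_n$, where either
\begin{enumerate}[label=(\roman*)]
\item each $E_n$ is the fibre of $W_n$ over a point $z_n\in X_n$, or
\item $E_n=F_{n,j}\times\overline V_j$ for one fixed $j$.
\end{enumerate}
A component of a compact Hausdorff space is the intersection of its clopen neighbourhoods. So there is a clopen $O_n\subseteq W_n$ which contains $C_n$ and misses $E_n$. As $\overline V_i$ is connected, $F_{n,i}$ is the disjoint union of closed sets $F'_{n,i}$ and $F''_{n,i}$ with $F'_{n,i}\times\overline V_i\subseteq O_n$ and $F''_{n,i}\times\overline V_i\subseteq W_n\setminus O_n$. Whenever $\overline V_i$ meets $\overline V_{i'}$, the sets $F'_{n,i}$ and $F''_{n,i'}$ are disjoint. Hence
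\[
O'=\bigcup_i[F'_{n,i}]\times\overline V_i\qquad\text{and}\qquad O''=\bigcup_i[F''_{n,i}]\times\overline V_i
\]
are disjoint closed subsets of $X\times\bbC^l$. By \eqref{E.dense} they cover the connected set $Y^*=(\pi,g)(Y)$. Since $(x,g(y_0))\in O'$, we get $Y^*\subseteq O'$.

In case (i) the point $\lim z_n$ lies in no $[F'_{n,i}]$, which contradicts the surjectivity of $\pi$. In case (ii) we have $[F_{n,j}]\times\overline V_j\subseteq O''$. But $Y^*$ meets this set by \eqref{E.dense}, because $Z$ meets $U_j\times V_j$.
\end{proof}

For $n$ as in the claim, the projection $C_n\to X_n$ embeds $A_n$ into a connected algebra. The range of $(s,v)\mapsto(f_n(s),v)$ on $C_n$ lies in $\bigcup_i\overline U_i\times\overline V_i$ and meets each of these balls, so it is within $2\e$ of $Z$. Since $A_n$ is existentially closed, Lemma~\ref{L.range} gives $g_n$ in $A_n$ such that the range of $(f_n,g_n)$ is within $3\e$ of $Z$. The tuple $g'=(g_n)$ is as required.
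\end{proof}

\begin{cor}\label{C.ec}
Every existentially closed algebra $A$ is model complete.
\end{cor}

\begin{proof}
Let $B\subseteq C$ be models of the theory of $A$. They are connected. Choose $\cU$ with $B^{\cU}\cong A^{\cU}$. By Proposition~\ref{P.ultra} the inclusion $B^{\cU}\subseteq C^{\cU}$ is existential, and hence so is $B\subseteq C$. Now apply Fact~\ref{F.MC}(1).
\end{proof}

\begin{lem}\label{L.pseudo}
$C(\bbP)$ is existentially closed in $\cL_1$, and $C_0(\bbP\setminus\{p\})$ is existentially closed in $\cL$.
\end{lem}

\begin{proof}
The first assertion is the main result of \cite{EGV}. For the second, let $\pi\colon Y\to\bbP$ be a continuous surjection from a continuum with $\pi(y_0)=p$. Let $f$ and $g$ be tuples on $\bbP$ and $Y$ vanishing at $p$ and $y_0$, and let $Z$ be the range of $(f\circ\pi,g)$. The pseudoarc is a homogeneous plane continuum \cite{Bing}. In particular, after adding a coordinate we may assume that $f$ is injective.

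By the first assertion there are tuples $g_j$ in $C(\bbP)$ such that the ranges of $(f,g_j)$ converge to $Z$. Since $0\in Z$, there are $p_j\in\bbP$ with $(f(p_j),g_j(p_j))\to0$, and then $p_j\to p$. By Effros's theorem \cite{Eff}, in a homogeneous compact metric space a point can be moved to any sufficiently close point by a homeomorphism close to the identity. So there are homeomorphisms $h_j$ of $\bbP$ converging uniformly to the identity with $h_j(p)=p_j$. The tuples $g_j'=g_j\circ h_j-g_j(p_j)$ vanish at $p$, and the ranges of $(f,g_j')$ converge to $Z$.
\end{proof}

\begin{thm}\label{T.comm}
The model complete theories of commutative \cstar-algebras are exactly those listed in Theorem~\ref{T.main1}(2) and (3).
\end{thm}

\begin{proof}
The algebras $C(2^{\bbN})$ and $C_0(2^{\bbN}\setminus\{0\})$ have quantifier elimination in $\cL_1$ and $\cL$, respectively \cite[Theorem 1]{EFKV}. Let
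\[
M=\bbC^a\oplus C(\bbP)^b\oplus C_0(\bbP\setminus\{p\})^c,
\]
where $c=0$ in $\cL_1$ and $c\leq1$ in $\cL$. Suppose that $B\equiv M$, and choose $\cU$ with $B^{\cU}\cong M^{\cU}$. Then $B^{\cU}$ has finitely many projections, and since projections lift they all lie in $B$. Consequently $B=\bbC^a\oplus B_1\oplus\dots\oplus B_b\oplus B_0$, where $B_i\equiv C(\bbP)$ for $i\geq1$, and $B_0\equiv C_0(\bbP\setminus\{p\})^c$ is the annihilator of the projections.

Consider an embedding between two such algebras. It sends the $a+b$ minimal projections to orthogonal nonzero projections, hence bijectively onto the minimal projections. It must match the $b$ infinite-dimensional unital summands with each other, and therefore also the one-dimensional summands, and it maps annihilator to annihilator. By Corollary~\ref{C.ec} and Lemma~\ref{L.pseudo} it is a direct sum of existential embeddings. Thus $M$ is model complete.

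Conversely, let $A$ be commutative. If $X_A$ has infinitely many components, apply Lemma~\ref{L.univ}(1). Otherwise decompose $A$ along the components of $X_A$ and apply Lemma~\ref{L.univ}(2) to each component with more than one point. In both cases $A$ has the same universal theory as an algebra on the list. If $A$ is model complete, the two are elementarily equivalent by Fact~\ref{F.MC}(2).
\end{proof}

\section{Noncommutative \cstar-algebras}\label{S.noncomm}

Both parts of Theorem~\ref{T.main2} are proved by placing finite-dimensional representations of a Kazhdan group inside $A$. Since $A$ may have no projections, we use cones over matrix algebras. Let $\iota$ be the identity function on $(0,1]$. An \emph{$\ell$-cone} in $A$ is a $^*$-homomorphism $\Psi\colon C_0((0,1])\otimes M_\ell\to A$ whose kernel is contained in the kernel of evaluation at $1$. Recall that $A$ is \emph{subhomogeneous} if the dimensions of its irreducible representations have a finite bound, and \emph{antiliminal} if it has no nonzero commutative hereditary subalgebra. The following form of Glimm's lemma is well known.

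\begin{lem}\label{L.cone}
If $A$ is not subhomogeneous, then it contains an $\ell$-cone for every $\ell$. If $A$ is antiliminal, then so does each of its nonzero hereditary subalgebras.
\end{lem}

\begin{proof}
By Kadison's transitivity theorem $M_\ell$ is a quotient of a subalgebra of $A$. Evaluation at $1$ lifts to this subalgebra because $C_0((0,1])\otimes M_\ell$ is projective \cite[Theorem 10.2.1]{Lor}. The second assertion follows, since a nonzero subhomogeneous algebra has a nonzero commutative hereditary subalgebra.
\end{proof}

The group $\Gamma=\bbZ^3\rtimes\SL_3(\bbZ)$ has property (T), and $\sigma(v,g)=(2v,g)$ is an injective endomorphism whose image has index $8$; see \cite[Proposition 1.1]{Cor}. Let $S_0\ni1$ be a finite symmetric generating set of $\Gamma$. Given $r\geq1$, put $G=\Gamma^r$ and $S=S_0^r$. Write $g^{(i)}$ for the copy of $g\in\Gamma$ in the $i$th factor, and $\sigma_i$ for the endomorphism of $G$ that applies $\sigma$ to that factor. All representations are unitary. By property (T) there is a rational $\kappa\in(0,\frac12)$ such that
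\begin{equation}\label{E.gap}
\Big\|\frac1{|S|}\sum_{s\in S}U(s)\Big\|\leq1-\kappa
\end{equation}
for every representation $U$ of $G$ without nonzero invariant vectors, and such that the same holds for $\Gamma$ and $S_0$.

For $k\geq1$ let $\Omega_k$ be the set of characters of $\bbZ^3$ of order exactly $2^k$, so that $|\Omega_k|=7\cdot8^{k-1}$. Let $Y_k$ be the representation of $\Gamma$ on $\ell^2(\Omega_k)$ in which $\bbZ^3$ acts diagonally and $\SL_3(\bbZ)$ permutes the basis. For a vector $\bk=(k_1,\dots,k_r)$ of positive integers let $Y_{\bk}=Y_{k_1}\otimes\dots\otimes Y_{k_r}$, a representation of $G$. A finite-dimensional representation $\rho$ of $G$ has \emph{level} $\bk$ if for each $i$ the $i$th copy of $\bbZ^3$ acts by characters in $\Omega_{k_i}$. Let $\Ind_i\rho$ be the representation of $G$ induced from the representation $\rho\circ\sigma_i^{-1}$ of $\sigma_i(G)$. Finally, $\be_i$ is the $i$th basis vector of $\bbZ^r$, and $z\in\Gamma$ is the translation by $(2,0,0)$.

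\begin{lem}\label{L.reps}
\begin{enumerate}
\item The $Y_{\bk}$ are irreducible and pairwise inequivalent.
\item If $\rho$ has level $\bk$, then $\Ind_i\rho$ has level $\bk+\be_i$. If moreover $k_i>1$, then $\rho\circ\sigma_i$ has level $\bk-\be_i$.
\item $\Ind_iY_{\bk}\cong Y_{\bk+\be_i}$.
\item If $k>1$, then the trace of $Y_k(z)$ is real and at most $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $\bbZ^3$ acts on $\ell^2(\Omega_k)$ by distinct characters, which $\SL_3(\bbZ)$ permutes transitively. (2) holds because $\Omega_{k+1}$ is the full preimage of $\Omega_k$ under $\chi\mapsto\chi^2$. For (3), the map $\delta_\psi\mapsto8^{-1/2}\sum_{\chi^2=\psi}\delta_\chi$ embeds $Y_k$ into $Y_{k+1}\circ\sigma$. By Frobenius reciprocity $\Ind_iY_{\bk}$ contains $Y_{\bk+\be_i}$, and the dimensions agree. For (4), the sum of $\chi(z)$ over the characters of order dividing $2^k$ is $8$ for $k=1$ and $0$ for $k>1$. So the trace is $-8$ for $k=2$ and $0$ for $k>2$.
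\end{proof}

For a tuple $x=(x(s))_{s\in S}$ in a \cstar-algebra and a finite-dimensional representation $\rho$ of $G$ put
\[
m(x,\rho)=\Big\|\frac1{|S|}\sum_{s\in S}x(s)\otimes\overline{\rho}(s)\Big\|.
\]
Norms of this kind were used to separate tuples of matrices by Junge and Pisier \cite{JP}. The function $m(\cdot,\rho)$ is $1$-Lipschitz, and $m(a^*xa,\rho)\leq m(x,\rho)$ for every contraction $a$. A representation $\tau$ on a subspace of $\bbC^\ell$ will be viewed as an $M_\ell$-valued function, zero on the orthogonal complement. If $\Psi$ is an $\ell$-cone and $\rho$ is irreducible, then by \eqref{E.gap}
\begin{equation}\label{E.detect}
m(\Psi(\iota\otimes\tau),\rho)=1\ \text{ if $\tau$ contains $\rho$},\qquad
m(\Psi(\iota\otimes\tau),\rho)\leq1-\kappa\ \text{ otherwise}.
\end{equation}

\subsection{$\cO_2$ and model completeness}

Here $r=1$. Direct sums of inequivalent tuples were used against model completeness of II$_1$ factors in \cite{GHS} and \cite{FJP}; the latter paper treats the factors $M$ for which $M_2(M)$ embeds into an ultrapower of $M$. The following is a \cstar-algebraic counterpart, with compressions playing the role of the relative commutants used there.

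\begin{thm}\label{T.mix}
Let $F=M_2\oplus M_3$. Suppose that a $^*$-homomorphism $\Phi\colon A\otimes F\to A^{\cU}$ is injective on $A\otimes1$, and unital if the language is $\cL_1$. Then $A$ is not model complete.
\end{thm}

\begin{proof}
First, $A$ is not subhomogeneous. Indeed, $\ker\Phi=(I_2\otimes M_2)\oplus(I_3\otimes M_3)$ for ideals with $I_2\cap I_3=0$, so every irreducible representation of $A$ factors through $A/I_2$ or $A/I_3$. If their largest dimension were $d<\infty$, then the image of $\Phi$ would have an irreducible representation of dimension at least $2d$. But the bound $d$ passes to ultrapowers and to subalgebras.

Let $e=e_{11}\oplus e_{11}\in F$. Both $e$ and $1-e$ are full in $F$, so
\[
\Phi_0(a,a')=\Phi(a\otimes e+a'\otimes(1-e))
\]
defines an embedding $A\oplus A\to A^{\cU}$. Consider the formula
\[
\phi(x,y)=\inf_{\|a\|\leq1}\max_{s\in S}\|y(s)-a^*x(s)a\|.
\]
If $A$ is model complete, there is a quantifier-free $\theta$ such that $\inf_v\theta(x,y,v)$ differs from $-\phi(x,y)$ by less than $\kappa/4$, for all tuples of contractions in $A$ and in $A^{\cU}$.

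Fix $N$. Let $\bbC^\ell$ be the space of $\bigoplus_{k\leq N}(Y_k\oplus Y_k)$, and let $\Psi$ be an $\ell$-cone in $A$. For $i\leq N$ let $\tau_i$ be the subrepresentation $\bigoplus_{k\neq i}(Y_k\oplus Y_k)$, and let $\upsilon_i$ be the first copy of $Y_i$. Put $x_i=\Psi(\iota\otimes\tau_i)$ and $y_i=\Psi(\iota\otimes\upsilon_i)$. By \eqref{E.detect} we have $m(x_i,Y_i)\leq1-\kappa$ and $m(y_i,Y_i)=1$, so $\phi(x_i,y_i)\geq\kappa$. Choose $v_i$ with $\theta(x_i,y_i,v_i)<-3\kappa/4$.

The formula $\theta$ is a continuous function of the norms of finitely many $^*$-polynomials. The vector of these norms at $(x_i,y_i,v_i)$ lies in a compact cube that does not depend on $N$. At the tuple
\[
(x,y,v)=\Phi_0\big((x_i,y_i,v_i),(x_j,y_j,v_j)\big)
\]
it is the coordinatewise maximum of the vectors for $i$ and $j$. If $N$ is large, the pigeonhole principle gives $i\neq j$ whose vectors are so close that $\theta(x,y,v)<-\kappa/2$. Then $\phi(x,y)>\kappa/4$ in $A^{\cU}$.

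Now let $\Psi'=\Phi\circ(\Psi\otimes\mathrm{id}_F)$. We have $x=\Psi'(\iota\otimes\tau)$ and $y=\Psi'(\iota\otimes\upsilon)$, where
\[
\tau=\tau_i\otimes e+\tau_j\otimes(1-e),\qquad\upsilon=\upsilon_i\otimes e+\upsilon_j\otimes(1-e).
\]
In each of the two simple summands of $M_\ell\otimes F$, the representation $\upsilon$ consists of one copy of $Y_i$ and at most two copies of $Y_j$, while $\tau$ contains at least two copies of each. So $w^*\tau w=\upsilon$ for a partial isometry $w\in M_\ell\otimes F$. The contractions $\Psi'(\iota^{1/n}\otimes w)$, $n\geq 1$, show that $\phi(x,y)=0$, a contradiction.
\end{proof}

\begin{cor}\label{C.mix}
No stable, $\cO_\infty$-stable, or separable unital approximately divisible \cstar-algebra is model complete. In particular, this holds for all Kirchberg algebras, UHF algebras and irrational rotation algebras.
\end{cor}

\begin{proof}
If $A$ is stable, then $A\otimes M_2\cong A$. If $A\cong A\otimes\cO_\infty$, as is the case for Kirchberg algebras, use a unital copy of $F$ in $\cO_\infty$. If $A$ is approximately divisible, there is a unital $^*$-homomorphism $F\to A'\cap A^{\cU}$, which gives $\Phi$ by multiplication. UHF algebras and irrational rotation algebras are approximately divisible \cite{BKR}.
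\end{proof}

\subsection{$\cZ$ and model completeness}

Theorem~\ref{T.mix} says nothing about unital algebras without nontrivial projections. To reach these we use computability. A \cstar-algebra has a \emph{computable presentation} if its unit ball has a dense sequence at which the norms of $^*$-polynomials with coefficients in $\mathbb Q(i)$ can be computed to any precision by a single algorithm.\footnote{For unital algebras it does not matter whether constant terms are allowed: the unit can be computed by iterating $a\mapsto2a-a^2$ from a nearby point.}

\begin{thm}\label{T.comp}
If $A$ is antiliminal and has the same universal theory as a \cstar-algebra with a computable presentation, then $A$ is not model complete.
\end{thm}

We will construct one definable predicate that simulates a register machine, whose register contents $\bk$ are stored as $Y_{\bk}$. We borrow a mechanism from the solution of Kirchberg's Embedding Problem in \cite{OAI}. That paper uses the same pair $(\Gamma,\sigma)$, detects finite-dimensional representations in approximate ones by the spectral gap, and propagates them by induction, uniformly in the dimension. What we add are the conditional instructions, the input, and a way of doing all this in cones.

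Our machines have $r$ registers holding positive integers. A machine is a finite directed graph whose vertices, the \emph{states}, include an initial state and two states $\yes$ and $\no$ with no outgoing edges. Every other state has, for some $i$, either one outgoing edge ``add $1$ to $k_i$'', or two outgoing edges ``if $k_i=1$, do nothing'' and ``if $k_i>1$, subtract $1$ from $k_i$''. Write $\langle n\rangle=(n,1,\dots,1)$. Register machines compute all partial computable functions \cite{Min}. We can therefore fix one such that no computable set contains $I_{\yes}$ and misses $I_{\no}$, where $I_{\yes}$ and $I_{\no}$ are the sets of $n\geq 1$ for which the run from $\langle n\rangle$ ends in $\yes$ and in $\no$. This fixes $r$, $G$, $S$ and $\kappa$.

To read the input, add a new state $q_0$ with two outgoing edges: a loop $e_+$ that adds $1$ to $k_1$, and an edge $e_0$ to the initial state that does nothing. For each edge $e$ put
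\[
(\alpha_e,\beta_e)=\begin{cases}(\mathrm{id},\sigma_i)&\text{if $e$ adds $1$ to $k_i$},\\(\sigma_i,\mathrm{id})&\text{if $e$ subtracts $1$ from $k_i$},\\(\mathrm{id},\mathrm{id})&\text{otherwise.}\end{cases}
\]

\begin{defn}
A \emph{soft representation} is a map $y$ from $G$ to the contractions of a \cstar-algebra such that $y(1)\geq0$, $y(g)^*=y(g^{-1})$ and $y(g)y(g')=y(1)y(gg')$. For an arbitrary map $y$ from $G$ to the contractions we put $y^+(g)=u(|y(1)|)y(g)$, where $u(t)=\min(2,1/t)$ and $u(0)=2$.
\end{defn}

On a Hilbert space, polar decomposition writes a soft representation as $y(g)=hU(g)$. Here $h=y(1)$, and $U$ is a representation on the closure of the range of $h$ that commutes with $h$. Then $y^+(g)=\min(2h,1)U(g)$ is again a soft representation.

We introduce variables ranging over contractions: $x(s)$ and $x'(s)$ for $s\in S$; $y_e(g)$ and $a_e$ for each edge $e$ and $g\in G$; $y_{\yes}(g)$ for $g\in G$; and $b$. For a state $q\neq\yes$ let $y_q$ be the sum of the $y_e$ over the edges leaving $q$; thus $y_{\no}=0$. Consider the following conditions.
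\begin{enumerate}[label=(R\arabic*)]
\item The $y_e$ and $y_{\yes}$ are soft representations whose values at $1$ are pairwise orthogonal.
\item $m(y_{q_0},Y_{\langle1\rangle})=1$.
\item $y_e^+(\alpha_e(s))=a_e^*\,y_{q'}(\beta_e(s))\,a_e$ for $s\in S$, where $q'$ is the target of $e$.
\item If $e$ carries the test $k_i=1$, then $y_e^+(z^{(i)})=y_e^+(1)$. If $e$ carries the test $k_i>1$, then $\big\||S_0|^{-1}\sum_{s\in S_0}y_e^+(s^{(i)})\otimes\overline{Y_1}(s)\big\|\leq1-\kappa$.
\item $y_{e_0}^+(s)=b^*x(s)b$ and $y_{e_+}^+(s)=b^*x'(s)b$ for $s\in S$.
\end{enumerate}
If $T$ is a $d\times d$ matrix over a \cstar-algebra and $|T|_1$ is the sum of the norms of its entries, then
\begin{equation}\label{E.matrix}
\|T\|\leq|(T^*T)^j|_1^{1/(2j)}\leq d^{1/j}\|T\|.
\end{equation}
So matrix norms are effectively approximated by quantifier-free formulas, uniformly on bounded sets. Hence (R1)--(R5) assert the vanishing of countably many nonnegative functions $\Delta_1,\Delta_2,\dots$, each a uniform limit of quantifier-free formulas in finitely many variables. For an equation we take the norm of the difference of its two sides, and we let $\Delta_1$ correspond to (R2). An \emph{$N$-solution} is an assignment of contractions to the variables such that $\Delta_j\leq1/N$ for all $j\leq N$. We say that $\rho$ is \emph{present} in a tuple $w$ if $m(w,\rho)\geq1-\kappa/2$.

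The point of the next lemma is that one precision $N$ serves for all $\bk$, so errors do not accumulate during a computation.

\begin{lem}\label{L.step}
There is $N\geq2/\kappa$ such that the following holds for every $N$-solution in every \cstar-algebra. If $q\neq\yes$ and $Y_{\bk}$ is present in $y_q$, then there is an edge $e$ from $q$ to some $q'$ such that
\begin{enumerate}
\item $\bk$ passes the test carried by $e$, if there is one;
\item $Y_{\bk}$ is present in $x$ if $e=e_0$, and in $x'$ if $e=e_+$;
\item $Y_{\bk'}$ is present in $y_{q'}$, where $\bk'$ results from applying $e$ to $\bk$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that for each large $N$ there is a counterexample, with vector $\bk_N$, in an algebra of operators on a Hilbert space $\mathcal H_N$. Fix a nonprincipal ultrafilter $\cU$ on $\bbN$; all limits are taken along $\cU$. We may assume that $q$ does not depend on $N$. In the ultraproduct of the algebras (R1)--(R5) hold exactly.

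For a sequence $\rho=(\rho_N)$ of representations on finite-dimensional spaces $H_{\rho_N}$, let $K_\rho$ be the Hilbert space ultraproduct of the spaces $\mathcal H_N\otimes\overline{H_{\rho_N}}$. If $w$ is a soft representation in the ultraproduct algebra, then $w\otimes\overline\rho$ is a soft representation on $K_\rho$. Say that $w$ \emph{contains} $\rho$ if some unit vector is fixed by $w(s)\otimes\overline\rho(s)$ for all $s\in S$. As $1\in S$, such a vector is fixed by $w(g)\otimes\overline\rho(g)$ for all $g\in G$. If $w$ contains $\rho$, then $m(w,\rho_N)\to1$.

\begin{claim}\label{C.frob}
$w$ contains $\rho'=(\Ind_i\rho_N)$ if and only if $w\circ\sigma_i$ contains $\rho$.
\end{claim}

\begin{proof}
We have $H_{\rho'_N}=\bigoplus_c\rho'_N(c)H_{\rho_N}$, where $c$ runs over eight coset representatives of $\sigma_i(G)$. Let $K^1_\rho\subseteq K^1_{\rho'}$ be the subspaces of $K_\rho\subseteq K_{\rho'}$ fixed by $w(1)\otimes1$. Then $U=w\otimes\overline{\rho'}$ is a representation on $K^1_{\rho'}$. Since $w(c)\otimes1$ is unitary on $K^1_\rho$, we have $K^1_{\rho'}=\bigoplus_cU(c)K^1_\rho$. Moreover $U(\sigma_i(g))$ acts on $K^1_\rho$ as $w(\sigma_i(g))\otimes\overline\rho(g)$. So $U$ is induced from this representation of the finite index subgroup $\sigma_i(G)$, and one has a nonzero invariant vector exactly when the other does.
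\end{proof}

From now on let $\rho_N=Y_{\bk_N}$. By the orthogonality in (R1), some edge $e$ leaving $q$ satisfies $\lim m(y_e,\rho_N)\geq1-\kappa/2$. On $K_\rho$ write $y_e\otimes\overline\rho=hU$ as above, and let $Q$ be the projection onto the $U$-invariant vectors. It commutes with $h$, and \eqref{E.gap} gives $\|hQ\|\geq1-\kappa/2>1/2$. So there is a unit vector $\xi$ in the range of $Q$ and in the spectral subspace of $h$ for $(1/2,1]$. It is fixed by $y_e^+\otimes\overline\rho$; that is, $y_e^+$ contains $\rho$. We show that $e$ satisfies (1)--(3) for $\cU$-many $N$, which is a contradiction.

(1) Suppose that $e$ carries the test $k_i>1$ and that $\cU$-many $\bk_N$ fail it. Then $\rho_N(s^{(i)})$ is an amplification of $Y_1(s)$, and the fixed vector $\xi$ contradicts (R4).

Suppose next that $e$ carries the test $k_i=1$. Represent $\xi$ by operators $\xi_N\colon H_{\rho_N}\to\mathcal H_N$ of Hilbert--Schmidt norm $1$. For every $g\in G$,
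\[
\|y_e^+(g)\xi_N\rho_N(g)^*-\xi_N\|_2\to0\quad\text{and}\quad\|y_e^+(g)^*y_e^+(g)\xi_N-\xi_N\|_2\to0.
\]
Hence $\rho_N(g)\xi_N^*\xi_N\rho_N(g)^*-\xi_N^*\xi_N\to0$ in trace norm. The Powers--St\o rmer inequality $\|T-T'\|_2^2\leq\|T^2-T'^2\|_1$ for positive operators \cite[Lemma 4.1]{PS} gives $\|\rho_N(g)|\xi_N|\rho_N(g)^*-|\xi_N|\|_2\to0$. Since $\rho_N$ is irreducible, Schur's lemma and \eqref{E.gap} imply that $\||\xi_N|-(\dim\rho_N)^{-1/2}1\|_2\to0$. By (R4) we also have $\|\xi_N\rho_N(z^{(i)})^*-\xi_N\|_2\to0$. Therefore the normalized trace of $\rho_N(z^{(i)})$ tends to $1$. By Lemma~\ref{L.reps}(4), $\cU$-many $\bk_N$ pass the test.

(2) This follows from (R5), since $m(y_e^+,\rho_N)\to1$ and compression does not increase $m$.

(3) If a unit vector $\zeta$ is fixed by $a^*Ta$, where $a$ and $T$ are contractions, then $a\zeta$ is a unit vector fixed by $T$. So by (R3), $y_{q'}\circ\beta_e$ contains everything that $y_e^+\circ\alpha_e$ contains. If $e$ does nothing, we are done. If $e$ adds $1$ to $k_i$, then $y_{q'}\circ\sigma_i$ contains $(Y_{\bk_N})$, so $y_{q'}$ contains $(Y_{\bk_N+\be_i})$ by Claim~\ref{C.frob} and Lemma~\ref{L.reps}(3). If $e$ subtracts $1$ from $k_i$, then by (1) we may assume that the $i$th entry of $\bk_N$ exceeds $1$. The same two results show that $y_e^+\circ\sigma_i$ contains $(Y_{\bk_N-\be_i})$, and hence so does $y_{q'}$.
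\end{proof}

Fix $N$ as in Lemma~\ref{L.step}, put $\delta=1/N$ and $\eta=\delta/12$, and define
\[
\phi(x,x')=\inf\max_{j\leq N}\Delta_j,
\]
where the infimum is over the finitely many other variables that occur. This is a uniform limit of formulas.

For $n\geq1$ let $\bbC^D$ be the space of $Y_{\langle1\rangle}\oplus\dots\oplus Y_{\langle n\rangle}$. Let $R$ be the last summand and $R'$ the sum of the others, viewed as $M_D$-valued functions.

\begin{defn}
An \emph{$n$-code} consists of contractions $x(s),x'(s)$, for $s\in S$, and $c_1,\dots,c_D$ such that, with $h=c_1^*c_1$:
\begin{enumerate}[label=(C\arabic*)]
\item $\|h\|>1-\eta$;
\item for $s\in S$, the matrices $(c_i^*c_j)$, $(c_i^*x(s)c_j)$ and $(c_i^*x'(s)c_j)$ are at distance less than $\eta$ from $h\otimes1$, $h\otimes R(s)$ and $h\otimes R'(s)$, respectively;
\item $Y_{\langle k\rangle}$ is not present in $x$ for any $k<n$, and $Y_{\langle n\rangle}$ is not present in $x'$.
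\end{enumerate}
\end{defn}

\begin{prop}\label{P.code}
Let $A$ be antiliminal. Then $A$ contains an $n$-code for every $n$. Every $n$-code in $A$ satisfies $\phi(x,x')\geq\delta$ if $n\in I_{\no}$, and $\phi(x,x')\leq\delta/4$ if $n\in I_{\yes}$.
\end{prop}

\begin{proof}
Take a $D$-cone $\Psi$ and a function $0\leq f\leq1$ supported close to $1$ with $f(1)=1$. By \eqref{E.detect}, the elements $x=\Psi(\iota\otimes R)$, $x'=\Psi(\iota\otimes R')$ and $c_j=\Psi(f\otimes e_{j1})$ form an $n$-code. Now consider an arbitrary $n$-code in $A$.

Suppose that $n\in I_{\no}$ and $\phi(x,x')<\delta$, so that $(x,x')$ extends to an $N$-solution. Since $\Delta_1\leq\kappa/2$, the representation $Y_{\langle1\rangle}$ is present in $y_{q_0}$. Apply Lemma~\ref{L.step} repeatedly. By (C3), the edge that it provides at $(q_0,\langle k\rangle)$ is $e_+$ for $k<n$ and $e_0$ for $k=n$. From then on the edges follow the run of the machine from $\langle n\rangle$. Eventually some $Y_{\bk}$ is present in $y_{\no}=0$, which is absurd.

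Suppose that $n\in I_{\yes}$. Start at $(q_0,\langle1\rangle)$, take $e_+$ exactly $n-1$ times, take $e_0$, and follow the machine until it stops. Denote the successive configurations by $(q(t),\bk(t))$ for $0\leq t\leq T$, and the edge taken at time $t<T$ by $e(t)$. Define representations $\rho_t$ on spaces $H_t$ by $\rho_0=Y_{\langle1\rangle}$ and by letting $\rho_{t+1}$ be $\Ind_i\rho_t$, $\rho_t\circ\sigma_i$ or $\rho_t$, according as $e(t)$ adds $1$ to $k_i$, subtracts $1$ from $k_i$, or does nothing. By Lemma~\ref{L.reps}(2), $\rho_t$ has level $\bk(t)$. In all three cases there is an isometry $V_t\colon H_t\to H_{t+1}$ with
\[
V_t^*\,\rho_{t+1}(\beta_{e(t)}(g))\,V_t=\rho_t(\alpha_{e(t)}(g))\qquad(g\in G).
\]
Let $\bbC^\ell=\bigoplus_{t\leq T}H_t$. By Lemma~\ref{L.reps}(3) we may choose the basis so that its first $D$ vectors span $H_0\oplus\dots\oplus H_{n-1}$, with $\rho_{n-1}=R$ and $\bigoplus_{t<n-1}\rho_t=R'$.

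By (C1) and Lemma~\ref{L.cone} there is an $\ell$-cone $\Psi$ in the hereditary subalgebra generated by $(h-(1-\eta))_+$. Choose compactly supported $f_0,\dots,f_T\in C_0((0,1])$ with $0\leq f_t\leq1$, $f_t(1)=1$ and $f_{t+1}f_t=f_t$, and let $f_t^+=\min(2f_t,1)$. Put $y_{\yes}=\Psi(f_T\otimes\rho_T)$ and
\[
y_e=\sum_{e(t)=e}\Psi(f_t\otimes\rho_t),\qquad a_e=\sum_{e(t)=e}\Psi\big((f_t^+)^{1/2}\otimes V_t\big).
\]
These are contractions because the $H_t$ are orthogonal, and $y_e^+$ is obtained from $y_e$ by replacing each $f_t$ with $f_t^+$. Condition (R1) is clear, and (R2) holds because $f_0(1)=1$. Condition (R3) follows from $f_{t+1}f_t^+=f_t^+$. For (R4), if the $i$th entry of $\bk(t)$ is $1$, then $\rho_t(z^{(i)})=1$. If it exceeds $1$, then the representation $g\mapsto\rho_t(g^{(i)})\otimes\overline{Y_1}(g)$ of $\Gamma$ has no nonzero $\bbZ^3$-invariant vector, and \eqref{E.gap} applies.

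It remains to choose $b$. Let $c$ be the row $(c_1,\dots,c_D)$. Let $d$ be the column with entries $d_j=\Psi((f_t^+)^{1/2}\otimes e_{1j})$ for $j\leq D$, where $H_t$ is the summand containing the $j$th basis vector. Then $\|d\|\leq1$ and
\[
d^*(1\otimes R(s))d=y_{e_0}^+(s),\qquad d^*(1\otimes R'(s))d=y_{e_+}^+(s).
\]
The choice of the hereditary subalgebra gives $\|(h\otimes1)d-d\|\leq\eta$. By (C2), the elements $(cd)^*x(s)(cd)$ and $(cd)^*x'(s)(cd)$ are therefore within $2\eta$ of $y_{e_0}^+(s)$ and $y_{e_+}^+(s)$, and $\|cd\|^2\leq1+\eta$. So the contraction $b=(1+\eta)^{-1/2}cd$ satisfies (R5) up to $3\eta=\delta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.comp}]
Let $B$ have a computable presentation and the same universal theory as $A$, and suppose that $A$ is model complete. By Fact~\ref{F.MC}(1) there are quantifier-free $\theta_+$ and $\theta_-$ such that, for all contractions in $A$,
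\[
|\inf_v\theta_+(x,x',v)-\phi(x,x')|<\delta/8,\qquad|\inf_v\theta_-(x,x',v)+\phi(x,x')|<\delta/8.
\]
We may assume that $v$ ranges over contractions and, by approximation, that $\theta_\pm$ are rational polynomials in norms of $^*$-polynomials over $\mathbb Q(i)$.

Given $n$, search the dense sequence of $B$ for an $n$-code and a tuple $v$ such that
\[
\text{(i) }\ \theta_+(x,x',v)<3\delta/4\qquad\text{or}\qquad\text{(ii) }\ \theta_-(x,x',v)<-3\delta/8.
\]
Each alternative, together with (C1)--(C3), is a finite system of strict inequalities. The matrix entries of the $Y_{\bk}$ are zeros and explicit roots of unity, so by \eqref{E.matrix} a solution can be recognized in finite time. By Fact~\ref{F.MC}(2), each of the two systems is solvable in $B$ if and only if it is solvable in $A$.

The search terminates, because $A$ contains an $n$-code, and this code has $\phi<5\delta/8$ or $\phi>\delta/2$. If the search ends with (i), then some $n$-code in $A$ has $\phi<\delta$, so $n\notin I_{\no}$ by Proposition~\ref{P.code}. If it ends with (ii), then some $n$-code in $A$ has $\phi>\delta/4$, so $n\notin I_{\yes}$. The set of $n$ for which the search ends with (i) is thus computable, contains $I_{\yes}$ and misses $I_{\no}$. This contradicts the choice of the machine.
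\end{proof}

\begin{cor}\label{C.comp}
A simple \cstar-algebra with a computable presentation is model complete if and only if it is a matrix algebra. In particular, $\cZ$ is not model complete.
\end{cor}

\begin{proof}
A matrix algebra is the only model of its theory, and its self-embeddings are automorphisms. An infinite-dimensional simple algebra is either antiliminal or an algebra of compact operators, which is stable. Apply Theorem~\ref{T.comp} or Corollary~\ref{C.mix}. A computable presentation of $\cZ$ is given in \cite{Gol}.
\end{proof}

\section{Model companions and quantifier reduction}\label{S.final}

A \emph{model companion} of a theory $T$ is a model complete theory $T^*$ such that every model of either theory embeds into a model of the other. Our first consequence answers the question left open in \cite{EGV} and \cite{EL}.

\begin{cor}
The theory of $C(\bbP)$ is the model companion of the theory of the algebras $C(X)$, for $X$ a continuum.
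\end{cor}

\begin{proof}
It is model complete by Theorem~\ref{T.comm}, and its models are connected. By Lemma~\ref{L.univ}(2) every such $C(X)$ embeds into an ultrapower of $C(\bbP)$.
\end{proof}

In the other direction, \cite[\S3]{EFKV} shows that the theory of all unital \cstar-algebras has no model companion. This is the case $A=\mathcal B(\ell^2)$ of the next statement. Taking for $A$ the universal UHF algebra gives the class of unital MF algebras, and $A=\cO_2$ is allowed as well.

\begin{cor}
If $A$ satisfies the hypothesis of Theorem~\ref{T.mix}, then the universal theory of $A$ has no model companion.
\end{cor}

\begin{proof}
A model $B\supseteq A$ of a model companion would be model complete and would embed into some $A^{\mathcal V}$. The composition
\[
B\otimes F\to(A\otimes F)^{\mathcal V}\to(A^{\cU})^{\mathcal V}\subseteq(B^{\cU})^{\mathcal V}
\]
shows that Theorem~\ref{T.mix} applies to $B$, a contradiction.
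\end{proof}

It is asked in \cite[\S3]{EFKV} whether some natural \cstar-algebra has \emph{quantifier reduction}, that is, a bound on the number of quantifier alternations needed to approximate its formulas. By Theorem~\ref{T.comm}, $C(\bbP)$ is an infinite-dimensional example which does not have quantifier elimination. We end with two questions that our methods do not decide.

\begin{q}
Is every model complete \cstar-algebra subhomogeneous?
\end{q}

\begin{q}
Does $\cO_2$ or $\cZ$ have quantifier reduction?
\end{q}

\end{document}
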